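# A short proof of the uniqueness theorem for higher order anharmonic oscillators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fournais and Persson Sundqvist proved that, for even $k\ge2$, the lowest eigenvalue $\lambda(\alpha)$ of $-\frac{d^2}{dt^2}+\bigl(\frac{t^{k+1}}{k+1}-\alpha\bigr)^2$ has a unique minimum, at $\alpha=0$, and that this minimum is non-degenerate. We give a proof of less than a page, by comparing the ground state with its reflection and applying Chebyshev's integral inequality. It needs no eigenvalue bounds, no numerical computation and no case distinction, and it shows that $\lambda'(\alpha)>0$ for all $\alpha>0$. A second short argument treats odd $k$.

## 1. Introduction

For an integer $k\ge1$ and $\alpha\in\mathbb R$, put
$$
A(t)=\frac{t^{k+1}}{k+1},\qquad W=A-\alpha,\qquad H(\alpha)=-\frac{d^2}{dt^2}+W^2\quad\text{in }L^2(\mathbb R).
$$
Let $\lambda(\alpha)$ be the lowest eigenvalue of $H(\alpha)$ and $u=u_\alpha$ its positive normalized eigenfunction. We write
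$$
M_j(\alpha)=\int_{\mathbb R}|t|^ju_\alpha^2\,dt,\qquad 
\theta(\alpha)=\frac{M_k(\alpha)\,M_{k+1}(\alpha)}{M_{2k+1}(\alpha)} .
$$

**Theorem 1.** *Let $k\ge2$ be even. Then $\lambda$ is an even function,*
$$
\lambda'(\alpha)\ge 2\alpha\,\bigl(1-\theta(\alpha)\bigr)>0\qquad\text{for all }\alpha>0, \tag{1}
$$
*and $\lambda''(0)\ge2(1-\theta(0))>0$. In particular, $\lambda$ attains a unique minimum, at $\alpha=0$, and this minimum is non-degenerate.*

### Previous results

The family $H(\alpha)$ arises in the study of magnetic fields that vanish along a curve. For $k=1$ it was introduced by Montgomery [8]. After work of Pan and Kwek [9], Helffer [4] gave a complete proof that the minimum is unique and non-degenerate in that case. Helffer and Léautaud [5] later showed that, for $k=1$, there is no other critical point.

Helffer and Persson [6] proved uniqueness and non-degeneracy of the minimum for all odd $k$. For even $k$ they showed that $0$ is a non-degenerate local minimum, and that it is the unique global minimum when $k$ is large.

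The last sentence of Theorem 1 is the main theorem of Fournais and Persson Sundqvist [3, Theorem 1.1]. Theirs is the only proof I know of. It rests on a criterion from [6]: a critical point is a non-degenerate minimum if $(k+2)\lambda_2>(k+6)\lambda$ there, where $\lambda_2$ is the second eigenvalue. This is combined with trial-state upper bounds for $\lambda$, two lower bounds for $\lambda_2$, and lower bounds for $\lambda$ at large $\alpha$ that use the estimate $\Theta_0>0.59$ for the de Gennes constant. The ranges $k\le68$ and $k\ge70$ are treated separately. In the first range, the final inequalities are checked numerically for each of the 34 values of $k$.

### What is new

The main contribution is the proof of Theorem 1 in Section 3. It uses none of the ingredients just listed, and it obtains both uniqueness and non-degeneracy, for all even $k$ at once, from the single inequality (1). That inequality is stronger than the theorem of [3], since it excludes every critical point other than $0$.

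Section 4 contains two complements, neither of which is needed for Theorem 1. The first is the explicit bound $\lambda''(0)>2k/(k+2)$ for even $k$. The second is a short proof for odd $k$, so that the statement for all $k\ge1$ in [3, Theorem 1.3] is also reproved in full. To my knowledge, the uniqueness of the *critical point* is new for every $k\ge2$.

The tools are classical. Identity (3) below expresses that the mean force in a bound state vanishes. It was used on the half-line, for odd $k$, in [9] and [6, Lemma 2.4]. The device of subtracting a constant from $t^k$, used in Section 4.2, also comes from that lemma. Using a Wronskian to show that a ratio of eigenfunctions is monotone is familiar from work on eigenvalue gaps, such as [1].

## 2. Standard facts

We use only the following general theory; see [2, Chapter 2] and [7, Chapter VII, §4]. The operator $H(\alpha)$ has compact resolvent, its lowest eigenvalue is simple, and $u_\alpha$ is a strictly positive Schwartz function. Its quadratic form is a polynomial in $\alpha$ on the fixed domain
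$$
\mathcal Q=\{f\in H^1(\mathbb R): Af\in L^2(\mathbb R)\}.
$$
Hence $\lambda(\alpha)$ and $u_\alpha\in\mathcal Q$ depend analytically on $\alpha$. In particular, $M_j$ is continuous for $0\le j\le 2k+2$, and so is $\theta$.

The Feynman–Hellmann formula reads
$$
\lambda'(\alpha)=-2\int_{\mathbb R}Wu^2\,dt. \tag{2}
$$
From $u''=(W^2-\lambda)u$ and $W'=t^k$ we get
$$
\frac{d}{dt}\Bigl[(W^2-\lambda)u^2-(u')^2\Bigr]=2t^kWu^2 . \tag{3}
$$

Finally, we recall *Chebyshev's inequality*. Let $w>0$ be a weight on $(0,\infty)$, and let $f,g$ be strictly increasing there. If the integrals converge absolutely, then
$$
\int fw\int gw<\int w\int fgw . \tag{4}
$$
Indeed, the right side minus the left side equals
$$
\frac12\iint\bigl(f(s)-f(t)\bigr)\bigl(g(s)-g(t)\bigr)\,w(s)w(t)\,ds\,dt>0 .
$$

## 3. Proof of Theorem 1

Since $k$ is even, $A$ is odd, and the reflection $t\mapsto-t$ transforms $H(\alpha)$ into $H(-\alpha)$. So $\lambda$ is even and $\lambda'(0)=0$.

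**Step 1: fold the line.** For $t>0$ put
$$
v(t)=u(-t),\qquad \rho=u^2+v^2,\qquad m=\frac{u^2-v^2}{u^2+v^2},
$$
and write $\langle f\rangle=\int_0^\infty f\rho\,dt$. Then $\langle1\rangle=1$ and $\langle t^j\rangle=M_j$. By (4) with $w=\rho$, $f=t^k$ and $g=A$,
$$
\theta(\alpha)=\frac{\langle t^k\rangle\langle A\rangle}{\langle t^kA\rangle}<1\qquad\text{for every }\alpha\in\mathbb R. \tag{5}
$$
Integrating (3) over $\mathbb R$ gives $\int_{\mathbb R}t^k(A-\alpha)u^2\,dt=0$. As $A$ is odd and $t^k$ is even, formula (2) and this identity become
$$
\lambda'(\alpha)=2\alpha-2\langle Am\rangle,\qquad \langle t^kAm\rangle=\alpha\langle t^k\rangle. \tag{6}
$$

**Step 2: for $\alpha>0$, the function $m$ is strictly increasing.** We have
$$
u''=\bigl((A-\alpha)^2-\lambda\bigr)u,\qquad v''=\bigl((A+\alpha)^2-\lambda\bigr)v ,
$$
and therefore
$$
(u'v-uv')'=-4\alpha A\,uv<0\qquad\text{on }(0,\infty).
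$$
The Wronskian $u'v-uv'$ tends to $0$ at $+\infty$, so it is positive on $(0,\infty)$. Thus $u/v$ is strictly increasing, and so is $m=1-2/\bigl(1+(u/v)^2\bigr)$.

**Step 3: apply Chebyshev's inequality.** Let $\alpha>0$. Use (4) with $w=A\rho$, $f=t^k$ and $g=m$, and then the second identity in (6):
$$
\langle t^kA\rangle\langle Am\rangle<\langle A\rangle\langle t^kAm\rangle=\alpha\langle A\rangle\langle t^k\rangle .
$$
This says that $\langle Am\rangle<\alpha\,\theta(\alpha)$. Together with (5) and the first identity in (6), it gives (1).

Hence the even function $\lambda$ is strictly increasing on $[0,\infty)$, and $0$ is its unique minimum point. Dividing (1) by $\alpha$ and letting $\alpha\downarrow0$, we obtain
$$
\lambda''(0)\ge2\bigl(1-\theta(0)\bigr),
$$
which is positive by (5) at $\alpha=0$. ∎

## 4. Complements

### 4.1. An explicit bound for the second derivative

**Corollary 2.** *For even $k\ge2$,*
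$$
\frac{2k}{k+2}<\lambda''(0)\le2 .
$$

*Proof.* Take $\alpha=0$, so that $u$ is even. On $(0,\infty)$ the function $u''=(A^2-\lambda)u$ is first negative and then positive, while $u'$ vanishes at $0$ and at $+\infty$. Hence $u'<0$ on $(0,\infty)$, and $w=-2t\,(u^2)'$ is a positive weight there.

Integration by parts gives $\int_0^\infty t^jw\,dt=(j+1)M_j(0)$ for $j\ge0$. So (4) with $f=t^k$ and $g=t^{k+1}$ reads
$$
(k+1)(k+2)\,M_k(0)M_{k+1}(0)<(2k+2)\,M_{2k+1}(0).
$$
Thus $\theta(0)<2/(k+2)$, and the lower bound follows from Theorem 1.

Using $u_0$ as a trial state for $H(\alpha)$ gives $\lambda(\alpha)\le\lambda(0)+\alpha^2$, which implies the upper bound. ∎

### 4.2. Odd $k$

**Theorem 3.** *Let $k\ge1$ be odd. Then $\lambda$ has exactly one critical point. This point is positive and is a non-degenerate global minimum.*

*Proof.* Now $u_\alpha$ is even for every $\alpha$. The function $y=u_\alpha/u_\alpha(0)$ solves
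$$
y''=(W^2-\lambda)y,\qquad y(0)=1,\quad y'(0)=0, \tag{7}
$$
so it is smooth in $(t,\alpha)$. It is also analytic in $\alpha$ with values in $\mathcal Q$, because evaluation at $0$ is continuous on $\mathcal Q$. Integrals without limits are taken over $(0,\infty)$. By (2) and (3), for all $\alpha$,
$$
\lambda'\int y^2=-2\int Wy^2,\qquad 2\int t^kWy^2=\lambda-\alpha^2. \tag{8}
$$
The first identity shows that $\lambda'(\alpha)<0$ for $\alpha\le0$. For $\alpha>0$, let $t_0$ be the positive zero of $W$. On $(0,\infty)$, the function $W$ has the sign of $t-t_0$.

*There is a critical point.* Otherwise $\lambda'<0$ everywhere. For every $\alpha>0$, (8) would then give
$$
0<2\int(t^k-t_0^k)Wy^2=\lambda-\alpha^2+t_0^k\,\lambda'\int y^2<\lambda(0)-\alpha^2,
$$
which is impossible for large $\alpha$.

*At every critical point, $\lambda''>0$.* Suppose that $\lambda'(\alpha)=0$, so that $\alpha>0$. Put
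$$
\varphi=\frac{\partial_\alpha y}{y},\qquad h=\partial_\alpha(Wy^2)=(2W\varphi-1)\,y^2 .
$$
We may differentiate (8) in $\alpha$, since its polynomial weights have degree less than $2k+2$ and so define bounded quadratic forms on $\mathcal Q$. This gives
$$
\lambda''\int y^2=-2\int h,\qquad \int t^kh=-\alpha . \tag{9}
$$
Differentiating (7) in $\alpha$ gives $(y^2\varphi')'=-2Wy^2$ and $\varphi(0)=\varphi'(0)=0$. Since $\int Wy^2=0$ by (8),
$$
y(t)^2\varphi'(t)=-2\int_0^tWy^2=2\int_t^\infty Wy^2 .
$$
The middle expression is positive for $0<t\le t_0$, and the last one is positive for $t\ge t_0$. So $\varphi$ is positive and increasing on $(0,\infty)$.

Consequently $2W\varphi-1$ is negative on $(0,t_0]$ and increases strictly to $+\infty$ on $[t_0,\infty)$. Hence $h$ has the sign of $t-\tau$ for some $\tau>t_0$. By (9),
$$
0<\int(t^k-\tau^k)\,h=-\alpha+\frac{\tau^k}{2}\,\lambda''(\alpha)\int y^2 ,
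$$
so $\lambda''(\alpha)>0$.

Every critical point is therefore a strict local minimum. Between two of them there would be a local maximum, so there is exactly one. The derivative $\lambda'$ is negative to its left and positive to its right, so it is the global minimum. ∎

Theorems 1 and 3 together show that, for every integer $k\ge1$, the function $\lambda$ has exactly one critical point, which is a non-degenerate global minimum.

## References

Theorem and lemma numbers for [3] and [6] refer to the arXiv versions.

[1] M. S. Ashbaugh and R. Benguria, *Optimal lower bound for the gap between the first two eigenvalues of one-dimensional Schrödinger operators with symmetric single-well potentials*, Proc. Amer. Math. Soc. **105** (1989), 419–424.

[2] F. A. Berezin and M. A. Shubin, *The Schrödinger Equation*, Kluwer, 1991.

[3] S. Fournais and M. Persson Sundqvist, *A uniqueness theorem for higher order anharmonic oscillators*, J. Spectr. Theory **5** (2015), 235–249; arXiv:1309.2141.

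[4] B. Helffer, *The Montgomery model revisited*, Colloq. Math. **118** (2010), 391–400.

[5] B. Helffer and M. Léautaud, *On critical points of eigenvalues of the Montgomery family of quartic oscillators*, arXiv:2209.13923.

[6] B. Helffer and M. Persson, *Spectral properties of higher order anharmonic oscillators*, J. Math. Sci. **165** (2010), no. 1; arXiv:0912.0872.

[7] T. Kato, *Perturbation Theory for Linear Operators*, 2nd ed., Springer, 1976.

[8] R. Montgomery, *Hearing the zero locus of a magnetic field*, Comm. Math. Phys. **168** (1995), 651–675.

[9] X.-B. Pan and K.-H. Kwek, *Schrödinger operators with non-degenerately vanishing magnetic fields in bounded domains*, Trans. Amer. Math. Soc. **354** (2002), 4201–4227.
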